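\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{svwtheorem}{SVW theorem}
\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\cH{\mathcal H}\def\cZ{\mathcal Z}
\def\eps{\varepsilon}\def\e{\mathrm e}\def\d{\,\mathrm d}\def\one{\mathbf 1}
\def\norm#1{\lVert#1\rVert}\def\jb#1{\langle#1\rangle}
\def\dist{\operatorname{dist}}

\title[The SVW Uncertainty Principle at Every Density]{The Shubin--Vakilian--Wolff Uncertainty Principle\\ at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 42A38, 46E35}
\keywords{Fourier uncertainty principle, Wolff thin sets, Logvinenko--Sereda theorem, critical weight}

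\begin{document}
\begin{abstract}
Shubin, Vakilian, and Wolff asked whether their uncertainty principle for sets that are thin at the scale $1/|x|$ holds at every density $\eps<1$. Wang and Wang showed that in $L^2$ it fails once $\eps\ge1/2$. We prove that a single polynomial weight, independent of the density, makes the answer positive in every dimension. On the line, $\jb x^8$ suffices. The geometry is also necessary: the weighted estimate holds for some positive exponent if and only if both observation sets have positive density at a scale $\kappa/|x|$. We then study the critical exponent $s_c$ of the weight. It has order $\kappa$ as $\kappa\to\infty$, while for $\eps>1/2$
$$
s_c\sim\frac{\log\bigl(\eps/(1-\eps)\bigr)}{\log(d/\kappa^2)}\qquad\text{as }\kappa/\sqrt d\to0 .
$$
We also show that the critical density of the original, unweighted problem tends to $1/2$ as $d\to\infty$.
\end{abstract}
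\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The density question}

For band-limited functions, the sets that control the $L^2$ norm are known exactly. By the Logvinenko--Sereda theorem \cite{LS,Kov01}, they are the sets whose density in all balls of some fixed radius is bounded below, however small the bound may be. Shubin, Vakilian, and Wolff (SVW) found an estimate of the same kind in which $f$ and $\widehat f$ play equal roles.

Write $\e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int_{\R^d}f(x)\e(-x\cdot\xi)\d x$. For $\kappa>0$, put $\rho_\kappa(x)=\min\{1,\kappa/|x|\}$. We call $E\subset\R^d$ \emph{$(\eps,\kappa)$-Wolff thin} if
$$
|E\cap B(x,\rho_\kappa(x))|\le\eps|B(x,\rho_\kappa(x))|,\qquad x\in\R^d .
$$

\begin{svwtheorem}[\cite{SVW}]
If $\eps$ is sufficiently small in terms of $d$, then all $(\eps,1)$-Wolff thin sets $E,F\subset\R^d$ satisfy
\begin{equation}\label{svw}
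\norm f_2\le C\bigl(\norm f_{L^2(E^c)}+\norm{\widehat f}_{L^2(F^c)}\bigr),\qquad f\in L^2(\R^d).
\end{equation}
\end{svwtheorem}

SVW asked whether every $\eps<1$ is allowed, as it is in the Logvinenko--Sereda theorem \cite[p.~940]{SVW}. Kovrizhkin's extension to other pairs of scales \cite{Kov03} also needs small $\eps$. So do the applications to Schr\"odinger observability by Le Balc'h and Yu \cite{LY}.

Let $\eps_c(d,\kappa)$ be the supremum of the densities for which \eqref{svw} holds uniformly over $(\eps,\kappa)$-Wolff thin pairs. M.~Wang and Y.~Wang \cite{WW} answered the question negatively. They proved that $\eps_c(1,\kappa)\le1/2$, and that $\eps_c(1,\kappa)\ge1/(2+64\kappa)$ for $\kappa\le1$. They also report a formal verification of $1/2-C_d\kappa^{1/3}\le\eps_c(d,\kappa)\le1/2$ for small $\kappa$ in all dimensions.

The scale $1/|x|$ also governs Fourier uniqueness on discrete sets \cite{RV,RS,Adve}. Kulikov, Nazarov, and Sodin \cite{KNS} proved weighted sampling inequalities on the line for sequences with gaps asymptotically below $1/(2|x|)$. They showed that uniqueness fails for larger gaps, even in the Schwartz class. Bondarenko and Seip \cite{BS} showed that some regularity is needed for uniqueness. The critical gap of \cite{KNS} corresponds to $\kappa=1/4$, so the sets of SVW may have gaps almost four times as long. For one thick observation set and Gelfand--Shilov regularity, see \cite{Martin}.

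\subsection{Main results}

Let $\jb x=(1+|x|^2)^{1/2}$. For $s\ge0$, let $\cH^s$ be the space of $f\in L^2(\R^d)$ with
$$
\norm f_{\cH^s}=\norm{\jb x^sf}_2+\norm{\jb\xi^s\widehat f}_2<\infty .
$$
For measurable $\omega,\Omega\subset\R^d$ we consider the estimate
\begin{equation}\label{U}\tag{$\mathrm U_s$}
\norm f_{\cH^s}\le C\bigl(\norm{\jb x^sf}_{L^2(\omega)}+\norm{\jb\xi^s\widehat f}_{L^2(\Omega)}\bigr),\qquad f\in\cH^s .
\end{equation}
The case $s=0$ is \eqref{svw}. We call $\omega$ \emph{$(\gamma,\kappa,R)$-thick} if
$$
|\omega\cap B(x,\kappa/|x|)|\ge\gamma|B(x,\kappa/|x|)|,\qquad|x|\ge R,
$$
and \emph{reciprocally thick} if this holds for some $\gamma,\kappa,R>0$. The complement of an $(\eps,\kappa)$-Wolff thin set is $(1-\eps,\kappa,\kappa)$-thick.

Our first theorem is a Logvinenko--Sereda theorem at the reciprocal scale.

\begin{theorem}[Characterization]\label{thm-char}
For measurable $\omega,\Omega\subset\R^d$, the following are equivalent.
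\begin{enumerate}
\item[(a)] \eqref{U} holds for some $s>0$.
\item[(b)] \eqref{U} holds for all sufficiently large $s$.
\item[(c)] Both $\omega$ and $\Omega$ are reciprocally thick.
\end{enumerate}
If both sets are $(\gamma,\kappa,R)$-thick, then \eqref{U} holds for every $s\ge C_d(1+\kappa)$, with $C=C(d,s,\gamma,\kappa,R)$.
\end{theorem}

The bound on $s$ does not involve $\gamma$. Thus the question of SVW has a positive answer, for all $\eps<1$ at once, in one space $\cH^s$ with $s$ depending only on $d$.

The theorem also describes weighted observation of the Schr\"odinger equation at two times. If $u(t)=e^{it\Delta}u_0$, $T>0$ and $f=e^{i|x|^2/4T}u_0$, then $|u(T,x)|=(4\pi T)^{-d/2}|\widehat f(x/4\pi T)|$, as in \cite{WWZ}. Hence, for solutions with a finite left side,
$$
\norm{\jb x^su(0)}_2+\norm{\jb x^su(T)}_2\le C\bigl(\norm{\jb x^su(0)}_{L^2(\omega)}+\norm{\jb x^su(T)}_{L^2(\Omega)}\bigr)
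$$
holds for large $s$ exactly when $\omega$ and $\Omega$ are reciprocally thick.

We next ask how much weight is needed. Say that \eqref{U} holds \emph{at $(\eps,\kappa)$} if it holds with one constant for the complements of all $(\eps,\kappa)$-Wolff thin pairs. Define the \emph{critical exponent} and the \emph{effective scale} by
$$
s_c(d,\eps,\kappa)=\inf\{s_0\ge0:\ \eqref{U}\text{ holds at }(\eps,\kappa)\text{ for all }s\ge s_0\},\qquad\tau=\frac\kappa{\sqrt d}.
$$

\begin{theorem}[Small scale or high dimension]\label{thm-small}\leavevmode
\begin{enumerate}
\item[(i)] If $\eps<1/2-4\pi\tau$, then \eqref{U} holds at $(\eps,\kappa)$ for every $s\ge0$.
\item[(ii)] For fixed $1/2<\eps<1$, uniformly in $d$,
$$
s_c(d,\eps,\kappa)=(1+o(1))\,\frac{\log\bigl(\eps/(1-\eps)\bigr)}{2\log(1/\tau)}\qquad\text{as }\tau\to0 .
$$
\end{enumerate}
In particular, at the original scale,
\begin{equation}\label{high-d}
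\frac12-\frac{4\pi}{\sqrt d}\le\eps_c(d,1)\le\frac12 .
\end{equation}
\end{theorem}

So half density is the point where the leading coefficient of $s_c$ vanishes. Any fixed positive weight removes the obstruction of \cite{WW} when $\tau$ is small. By \eqref{high-d}, half density is asymptotically the exact threshold for the original problem in high dimension.

\begin{theorem}[The line, and large scales]\label{thm-large}\leavevmode
\begin{enumerate}
\item[(i)] If $d=1$, then \eqref{U} holds at $(\eps,\kappa)$ for every $s\ge\lfloor8\eps\kappa\rfloor+1$. In particular, $(\mathrm U_8)$ holds at $(\eps,1)$ for every $\eps<1$.
\item[(ii)] There is an absolute constant $C_1$ with the following property. If $\eps\tau\ge C_1\log(2+\tau)$ and $0\le s\le\eps\tau/80$, then \eqref{U} fails for the complements of some pair of $(\eps,\kappa)$-Wolff thin sets.
\end{enumerate}
\end{theorem}

Thus $s_c(1,\eps,\kappa)\asymp\eps\kappa$ in the range of (ii). For fixed $d$ and $\eps$, we have $s_c\asymp\kappa$ as $\kappa\to\infty$. We do not determine the best constant in these two relations, or the exact value of $\eps_c$ at a fixed dimension and scale. The constant $C$ in \eqref{U} comes from a compactness argument and is not explicit.

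\subsection{Ideas of the proof}

Both directions reduce to problems at a constant scale, because the radius $\kappa/|x|$ is almost constant on distant unit balls.

\medskip\noindent\textit{The obstructions.}
\begin{enumerate}
\item[(1)] \textit{Arrays.} We superpose distant Gaussian packets. Their coefficients form an array in the phase plane. Thin support becomes a condition on each row, and thin spectrum a condition on each column. Asymptotically orthogonal packets are also used in \cite{WW}. Here the sets are chosen step by step.
\item[(2)] \textit{Small scales.} We cancel one packet with a periodic cutoff. This multiplies the squared error by about $(1-\eps)/\eps$ and moves it outward by a factor of about $1/\tau$.
\item[(3)] \textit{Large scales.} We split a packet into pieces with thin supports and move each piece along its own lattice. The remaining error is exponentially small in $\eps\tau$. This is in the spirit of the correction constructions in \cite{KO,NO}.
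\end{enumerate}

\noindent\textit{The positive estimates.}
\begin{enumerate}
\item[(1)] \textit{Separators.} We use a weight on phase space that changes sign under the Fourier transform. This combines the anti-Wick separator of \cite{WW} with the comparison of moments in \cite{KNS}. A positivity estimate at constant scale gives \eqref{U} up to a remainder. A bootstrap, for which \cite{KNS} is again the model, removes the remainder.
\item[(2)] \textit{Density-free gain.} Interpolation at $j$ points of $\omega$ leaves a remainder with the factor $1/j!$, whatever the density of $\omega$. Such remainders were used for thick sets in \cite{Kov01} and for discrete sets in \cite{RS,Adve}.
\item[(3)] \textit{A quadrature formula.} On the line, Poisson summation in the variable $t+1/t$ produces a polynomial separator and the constant $8$.
\end{enumerate}

\section{Wave packets and the array model}

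In this section and the next, fix $s\ge0$, $0<\alpha<1$ and $\lambda>0$. A \emph{site} is a point $z=(x,\xi)\in\Q^2\setminus\{0\}$, and $|z|=\max\{|x|,|\xi|\}$. An \emph{array} is a complex function on the sites. Put
$$
[c]_q=\Bigl(\sum_z|c(z)|^q|z|^{qs}\Bigr)^{1/q},\qquad q=1,2,
$$
so that $[c]_2\le[c]_1$. A \emph{line} is a row $\{x\}\times\Q$ with $x\ne0$ or a column $\Q\times\{\xi\}$ with $\xi\ne0$.

A measurable set $S\subset\R$ is \emph{admissible for $x$} if it has a rational period and $|S\cap J|\le\alpha|J|$ for all intervals with $|J|\ge\lambda/|x|$. A \emph{solution} on the row $x$ is an array $u$ supported in that row, with $[u]_1<\infty$, such that
$$
P^u_x(t)=\sum_\xi u(x,\xi)\e(\xi t)
$$
vanishes outside a set admissible for $x$. Solutions on columns are defined by exchanging the coordinates. These notions are invariant under rational dilations of the plane.

\subsection{From arrays to Wolff-thin sets}

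\begin{lemma}\label{lem-real}
Let $\alpha(1+\lambda/\tau)\le\eps$. Suppose that for every $\delta>0$ there are a finite sum $u$ of solutions on distinct rows and a finite sum $v$ of solutions on distinct columns with $[u-v]_2<\delta[u]_2$. Then \eqref{U} fails for the complements of some pair of $(\eps,\kappa)$-Wolff thin subsets of $\R^d$.
\end{lemma}

\begin{proof}
Normalize $[u]_2=1$. Choose a finitely supported $c$ with $[c-u]_2<\delta$ and $[c-v]_2<\delta$. Let $R\to\infty$ through integers such that $Rz\in\Z^2$ on the support of $c$. With $\phi(y)=2^{d/4}e^{-\pi|y|^2}$ and the first basis vector $\mathbf e_1$, put
$$
f_R(y)=\sum_{x,\xi}c(x,\xi)\e(R\xi y_1)\phi(y-Rx\mathbf e_1).
$$
Since $R^2x\xi\in\Z$,
$$
\widehat{f_R}(\eta)=\sum_{x,\xi}c(x,\xi)\e(-Rx\eta_1)\phi(\eta-R\xi\mathbf e_1).
$$
Let $S_x$ be the admissible set of the row $x$ of $u$, with $S_x=\varnothing$ if this row carries no solution. Set
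$$
E_R=\bigcup_x\{y:\ |y-Rx\mathbf e_1|<\sqrt R,\ Ry_1\in S_x\}.
$$
Define $F_R$ in the same way from $v$, reflecting the admissible sets.

For large $R$, a ball $B=B(y,\rho_\kappa(y))$ meets at most one piece of $E_R$. If it meets the piece $x$, its radius is $(1+o(1))\kappa/(R|x|)$. A chord of length $l$ parallel to $\mathbf e_1$ then meets $E_R$ in length at most $\alpha(l+\lambda/(R|x|))$. The volumes $V_d$ of the unit balls satisfy $V_{d-1}/V_d\le\sqrt{(d+1)/2\pi}<\sqrt d$. By Fubini's theorem,
$$
\frac{|E_R\cap B|}{|B|}\le\alpha\Bigl(1+\frac{\lambda V_{d-1}}{\kappa V_d}+o(1)\Bigr)\le\eps .
$$
So $E_R$ is Wolff thin, and the same holds for $F_R$.

The packets are asymptotically orthogonal, so $\liminf R^{-s}\norm{f_R}_{\cH^s}\ge[c]_2\ge1-\delta$. Near $Rx\mathbf e_1$, the function $f_R$ equals $\phi(y-Rx\mathbf e_1)P^c_x(Ry_1)$ up to negligible terms. Outside $S_x$ we have $P^c_x=P^{c-u}_x$. Averaging the periodic factor and using Parseval's identity, we get
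$$
\lim R^{-2s}\int_{E_R^c}\jb y^{2s}|f_R|^2=\sum_x|x|^{2s}\operatorname{mean}\bigl(|P_x^c|^2\one_{S_x^c}\bigr)\le[c-u]_2^2<\delta^2 .
$$
The same bound holds for $\widehat{f_R}$ on $F_R^c$. Finally let $\delta\to0$ along a sequence, take the corresponding $R$ to increase fast enough, and form the unions of the sets. They are still Wolff thin, since their bounded pieces are far apart.
\end{proof}

\subsection{Successive corrections}

We say that \emph{corrections exist} if there are $q\in\{1,2\}$ and $\theta<1$ with the following property. Let $z$ be a site, $\ell$ a line through $z$, $\cZ\ni\ell$ a finite set of lines, and $\delta>0$. Then
\begin{equation}\label{corr}
\one_z=\sum_iu_i+c+r,\qquad[c]_q\le\theta|z|^s,\qquad[r]_2\le\delta,
\end{equation}
where the sum is finite, $c$ has finite support, and:
\begin{enumerate}
\item[(a)] each $u_i$ is a solution on $\ell$ or on a line outside $\cZ$;
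\item[(b)] each site in the support of $c$ is assigned a line through it, outside $\cZ$;
\item[(c)] the lines in (a) and (b) are pairwise distinct.
\end{enumerate}
We call $c$ the \emph{error}. By symmetry, it is enough to treat the case where $\ell$ is a row.

\begin{lemma}\label{lem-iter}
If corrections exist, then the hypothesis of Lemma~\ref{lem-real} on $u$ and $v$ holds.
\end{lemma}

\begin{proof}
Take a nonzero solution $u_0$ on the row $x=1$ with $u_0(1,0)=0$. An example is $\sum_k\widehat\chi(k)\one_{(1,(k+1/2)N)}$, where $\chi$ is smooth, $1$-periodic and supported in a short arc, and $N$ is a large integer. Up to an arbitrarily small remainder, $u_0$ is a finitely supported array $c_0$. Assign to each site of $c_0$ its column.

Given $c_n$, apply \eqref{corr} to its sites one after another, each with its assigned line. At every step, let $\cZ$ consist of the row $x=1$, the lines that already carry solutions, and all lines through sites of the errors found so far. Then no line ever carries two solutions. Errors produced by different sites have disjoint supports, so their weighted sum $c_{n+1}$ satisfies $[c_{n+1}]_q\le\theta[c_n]_q$.

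After finitely many rounds, with small enough values of $\delta$, we have $u_0=u'+v+r$ with $[r]_2$ as small as we wish. Here $u'$ and $v$ collect the row and column solutions. The array $u'$ vanishes on the row $x=1$, so $u=u_0-u'$ has $[u]_2\ge[u_0]_2$.
\end{proof}

\section{The two obstructions}

\subsection{Small scales}

\begin{proposition}\label{prop-obs-small}
Let $1/2<\eps<1$, $\Lambda=\eps/(1-\eps)$ and $0<\vartheta<1$. Then $(\mathrm U_0)$ fails at $(\eps,\kappa)$ for all $d$ and $\kappa$. If $\tau\le\tau_0(\eps,\vartheta)$, then \eqref{U} fails at $(\eps,\kappa)$ whenever
$$
0\le s\le\frac{\vartheta\log\Lambda}{2\log(1/\tau)} .
$$
\end{proposition}

\begin{proof}
Consider smooth $1$-periodic functions $\chi$ of mean one supported in an arc of length $\alpha_0$. The infimum of $\sum_{k\ne0}|\widehat\chi(k)|^2$ over them is $1/\alpha_0-1$. So we can fix $\alpha_0<\alpha<\eps$ and such a $\chi$ with
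$$
\sum_{k\ne0}|\widehat\chi(k)|^2<\Lambda^{-\vartheta}.
$$
Put $\lambda=(\eps/\alpha-1)\tau$. The support of $\chi(Nt)$ meets an interval $J$ in measure at most $\alpha_0(|J|+1/N)$. It is therefore admissible for $x$ when $N\ge A|x|/\tau$ is rational, where $A$ depends only on $\alpha_0,\alpha,\eps$.

Let $z=(x,\xi)$, and take a rational $N\in[A|z|/\tau,2A|z|/\tau]$. Then $u=\sum_k\widehat\chi(k)\one_{(x,\xi+kN)}$ is a solution on the row of $z$, and
$$
[\one_z-u]_2^2\le|z|^{2s}\sum_{k\ne0}|\widehat\chi(k)|^2\bigl(1+2A|k|/\tau\bigr)^{2s}.
$$
The last sum is below one when $s=0$. In the stated range of $s$, it is at most $\Lambda^\vartheta\sum_{k\ne0}|\widehat\chi(k)|^2(1+2A|k|)^{2s}$. This is below one for small $\tau$, because then $s$ is small.

Choose $K$ so that the terms with $|k|>K$ have norm at most $\delta$ for every permitted $N$. The terms with $0<|k|\le K$ form the error, and we assign to each its column. Conditions (a)--(c) hold for all but finitely many $N$. Now apply Lemmas~\ref{lem-iter} and~\ref{lem-real}.
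\end{proof}

\subsection{Large scales}

\begin{proposition}\label{prop-obs-large}
Let $n=\lfloor\alpha\lambda/12\rfloor$. If $\alpha\lambda\ge C\log(2+\lambda)$ with a large absolute $C$, and $0\le s\le n/3$, then corrections exist with $q=1$ and $\theta=1/2$.
\end{proposition}

\begin{proof}
By dilation and symmetry, let $z=(x_0,\xi_0)$ have $|z|=1$ and let $\ell$ be its row.

\smallskip\noindent\emph{Step 1: A band-limited profile.}
Put $g(y)=(\sin\pi y/\pi y)^n$. Its spectrum lies in $[-n/2,n/2]$. Let $1\le h\le2$ and $0<N\le1$. By Poisson summation,
\begin{equation}\label{poisson}
\sum_kg(kN/h)\e\bigl(k(Nt-\beta)\bigr)=0\quad\text{if }\dist\bigl(t,(\beta+\Z)/N\bigr)>n/2 .
\end{equation}
For $|y|>2$ we have $|g(y/h)|(1+|y|)^s\le3^s\pi^{-n}(2/|y|)^{n-s}$, and $n-s\ge2$. Hence
\begin{equation}\label{tails}
\sum_k|g(kN/h)|(1+|kN|)^s\le\frac{C3^s}N,\qquad
\sum_{|kN|>2}|g(kN/h)|(1+|kN|)^s\le\frac{C3^s}{\pi^nN}.
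\end{equation}
We also use the following consequence of $2n\le\alpha\lambda/6$.
\begin{itemize}
\item[$(*)$] A set with a rational period that meets each interval of length $\lambda/3$ in measure at most $2n$ is admissible for every $0<|x|\le3$.
\end{itemize}

\smallskip\noindent\emph{Step 2: Lattices with no triple clusters.}
Let $I=\lceil2\lambda\rceil$. For $1\le i\le I$, put
$$
\beta_i=\frac{i^2}{2I^3},\qquad N_i=N_0+i\nu,\qquad S_i=\bigl\{t:\dist\bigl(t,(\beta_i+\Z)/N_i\bigr)\le n/2\bigr\}.
$$
Here $N_0\in[I^{-6},\frac32I^{-6}]$ and $\nu\in(0,\frac12I^{-7}]$ are rationals to be chosen later.

We claim that an interval of length $\lambda/3$, with centre $t_0$, meets at most two of the sets $S_i$. If it meets $S_i$, then
$$
\dist(N_it_0-\beta_i,\Z)\le N_i(\lambda/6+n/2)\le I^{-5}.
$$
Suppose that this happens for three indices $i<j<l$. The combination with coefficients $l-j$, $i-l$, $j-i$ annihilates $(N_i,N_j,N_l)$. Applied to $(\beta_i,\beta_j,\beta_l)$, it gives
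$$
\frac{(j-i)(l-j)(l-i)}{2I^3}\in[I^{-3},\tfrac12].
$$
This number would have to lie within $2I^{-4}$ of an integer, which is impossible. Each $S_i$ has period at least $\lambda$, so $(*)$ applies to $\bigcup_iS_i$.

\smallskip\noindent\emph{Step 3: Splitting and moving the packet.}
Take a rational $h\in[1,2]$ and set
$$
a_i(j)=I^{-1}g(j/I)\e(-ij/I),\qquad b_i(k)=g(kN_i)\e(-k\beta_i).
$$
Since $g$ vanishes at the nonzero integers, $\sum_ia_i(j)$ is $1$ for $j=0$ and $0$ otherwise. Define
$$
B=\sum_i\sum_{j,k}a_i(j)b_i(k)\one_{(x_0+jh/I,\ \xi_0+kN_i)},
$$
and let $B'$ be the same sum without the terms $k=0$. As $b_i(0)=1$, we have $\one_z=B-B'$.

Call a row \emph{near} if $|jh/I|\le2$, and a column \emph{near} if $|kN_i|\le2$. Near lines have coordinates of size at most $3$. The other lines, called \emph{far}, have coordinates of size at least $1$.

By \eqref{poisson} and Step~2, each near row of $B$ is a solution. For $k\ne0$ and $|kN_i|\le 2$, the terms of $B'$ with given $(i,k)$ form a solution on their column. This follows from \eqref{poisson} with $N=h/I\le1/\lambda$, together with $(*)$.

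What remains of $B-B'$ is the part $c_1$ of $B$ with far rows and the part $c_2$ of $-B'$ with far columns. The site with shifts $y,y'$ has size at most $(1+|y|)(1+|y'|)$. So \eqref{tails} gives
$$
[c_1]_1+[c_2]_1\le CI^79^s\pi^{-n}.
$$
Choose $K$ so that all near indices satisfy $|j|,|k|\le K$, and so that the terms of $c_1,c_2$ with $\max\{|j|,|k|\}>K$ have total norm at most $\delta/2$. This can be done uniformly in $h,N_0,\nu$. Move those terms into $r$. Now choose $h,N_0,\nu$ so that the rows $x_0+jh/I$ and the columns $\xi_0+kN_i$, for $0<|j|,|k|\le K$, are distinct, nonzero and outside $\cZ$. This excludes only finitely many values of $h$ and finitely many straight lines in the $(N_0,\nu)$-plane.

\smallskip\noindent\emph{Step 4: Fresh lines for the error.}
Let $m$ be the restriction of the truncated $c_1$ to a far row $x$. This row carries no solution yet. Take a rational $N\in[1/(2\lambda),1/\lambda]$ and put
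$$
u(x,\xi)=\sum_kg(kN)\,m(x,\xi-kN|x|).
$$
By \eqref{poisson}, $(*)$ and dilation, $u$ is a solution on this row. The difference $m-u$ consists of the terms with $k\ne0$. By \eqref{tails}, their total norm is at most $C\lambda3^s[m]_1$. Move a tail into $r$ as before, and assign to each remaining site its column. For all but finitely many $N$, these columns are nonzero, distinct, outside $\cZ$, and different from all lines selected so far.

Do this for each far row of $c_1$, and symmetrically for each far column of $c_2$. The resulting error satisfies (a)--(c), and
$$
[c]_1\le CI^827^s\pi^{-n}\le CI^8(3/\pi)^n\le\tfrac12 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}\textup{(ii)}]
Take $\alpha=\eps/2$ and $\lambda=\tau$. If $C_1$ is large, then $\eps\tau/80\le n/3$. Apply Proposition~\ref{prop-obs-large} and Lemmas~\ref{lem-iter} and~\ref{lem-real}.
\end{proof}

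\section{Separators and the transfer principle}

From now on, $n=\lfloor d/2\rfloor+1$. We write $D^jg$ for the tensor of derivatives of order $j$, with its Hilbert--Schmidt norm. Thus $\norm{D^jg}_2=\norm{(2\pi|\xi|)^j\widehat g}_2$. We abbreviate $\norm g_{L^2(S)}$ to $\norm g_S$.

\subsection{A local estimate and uniqueness for Schwartz functions}

\begin{lemma}\label{lem-local}
Let $B$ be a ball of radius $r$, let $S\subset B$ have $|S|\ge\gamma|B|$, and let $j\ge1$. For smooth $g$,
$$
\norm g_B^2\le C_{d,j,\gamma}\norm g_S^2+C_d\frac{(2r)^{2j}}{(j!)^2}\bigl(\norm{D^jg}_B^2+r^{2n}\norm{D^{j+n}g}_B^2\bigr).
$$
\end{lemma}

\begin{proof}
By scaling, let $r=1$. The subset $S'\subset S$ on which $|g|^2\le2\norm g_S^2/|S|$ has measure at least $|S|/2$. Fix $x\in B$. By polar coordinates, some ray from $x$ meets $S'$ in length at least $c_d\gamma$. On this ray choose $j$ points of $S'$ at mutual distances at least $c_d\gamma/(4j)$. Lagrange interpolation at these points, with the integral form of the remainder, gives
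$$
|g(x)|\le C_{d,j,\gamma}\norm g_S+\frac{2^j}{j!}\sup_B|D^jg| .
$$
Apply the embedding $H^n(B)\subset L^\infty(B)$ to each component of $D^jg$.
\end{proof}

\begin{lemma}\label{lem-schwartz}
Let $\omega,\Omega$ be reciprocally thick. If a Schwartz function $f$ vanishes on $\omega$ and $\widehat f$ vanishes on $\Omega$, then $f=0$.
\end{lemma}

\begin{proof}
For a large $K$ and some $\gamma>0$, the set $\omega$ has density at least $\gamma$ in every ball $B=B(x,r)$ with $r=K/\jb x$. All derivatives of $f$ vanish almost everywhere on $\omega$. Put $k=j+n$. Applying Poincar\'e's inequality $n$ times gives $\norm{D^jf}_B\le C_{d,\gamma}r^n\norm{D^kf}_B$. By Lemma~\ref{lem-local},
$$
\norm f_B\le C_{d,\gamma}\frac{2^jr^k}{j!}\norm{D^kf}_B .
$$
On $B$ we have $r\jb y\le K(1+K)$. Summing over a Besicovitch cover gives
$$
\norm{\jb x^kf}_2\le\frac{C^k}{(k-n)!}\norm{\jb\xi^k\widehat f}_2
$$
with $C$ independent of $k$. The same holds with $f$ and $\widehat f$ exchanged. For large $k$ both factors are below one, so $f=0$.
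\end{proof}

\subsection{From a constant scale to the reciprocal scale}

A \emph{separator of order $s_0\ge0$} is a function $w(t)=\sigma(t)\max\{1,t\}^{2s_0}$, where $\sigma$ is real and continuous on $[0,\infty]$ and
$$
\sigma(1/t)=-\sigma(t),\qquad\sigma\ge0\ \text{ on }[1,\infty].
$$
It is \emph{coercive at $(\gamma_0,\kappa)$} if there are $c_0,C_0>0$ such that
\begin{equation}\label{H}
c_0\norm g_2^2\le\int w(|\xi|)|\widehat g(\xi)|^2\d\xi+C_0\norm g_S^2,\qquad g\in H^{s_0}(\R^d),
\end{equation}
for every set $S$ of density at least $\gamma_0$ in all balls of radius $\kappa$.

\begin{proposition}\label{prop-transfer}
Suppose that some separator of order $s_0$ is coercive at $(\gamma_0,\kappa)$. Let $\gamma>\gamma_0$, $R>0$ and $s\ge s_0$. Then \eqref{U} holds with one constant for all $(\gamma,\kappa,R)$-thick pairs.
\end{proposition}

\begin{proof}
For $p\ge s$ and $N\ge1$, put $\Phi(t)=t^{2s}\min\{t,N\}^{2(p-s)}$. Then $\Phi(t)\le t^{2p}$, and
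\begin{equation}\label{doubling}
b^{2s}\Phi(t)\le\Phi(bt)\le b^{2p}\Phi(t),\qquad b\ge1 .
\end{equation}
Let
$$
A(f)=\int\Phi(|x|)|f|^2+\int\Phi(|\xi|)|\widehat f|^2,
$$
and let $A'(f)$ be the same expression with the integrals restricted to $\omega$ and $\Omega$. We first prove
\begin{equation}\label{apriori}
A(f)\le CA'(f)+C\norm f_2^2,\qquad f\in\cH^s .
\end{equation}
In Steps 1 and 2, constants may depend on $p$, but not on $N$ or on the sets.

\smallskip\noindent\emph{Step 1: Localization.}
Define
$$
W(a,\xi)=\sigma(|\xi|/|a|)\,\Phi(\max\{|a|,|\xi|\}).
$$
Then $W(\xi,a)=-W(a,\xi)$. By \eqref{doubling} and the sign of $\sigma$,
$$
W(a,\xi)\ge\Phi(|a|)\,w(|\xi|/|a|).
$$
Fix a real even $\chi\in C_c^\infty(B(0,1))$ with $\norm\chi_2=1$, and put $g_a=\chi(\cdot-a)f$.

If $|a|\ge R_1$ with $R_1$ large, the set $\omega\cup B(a,1)^c$ has density at least $\gamma_0$ in every ball of radius $\kappa/|a|$. Indeed, such a ball can meet $B(a,1)$ only if its centre $x$ has $|x|/|a|=1+o(1)$. Dilating \eqref{H} by $|a|$ gives
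$$
c_0\Phi(|a|)\norm{g_a}_2^2\le\int W(a,\xi)|\widehat{g_a}(\xi)|^2\d\xi+C_0\Phi(|a|)\norm{g_a}_\omega^2 .
$$
For $|a|<R_1$ we have $W\ge-C$, so the same inequality holds after adding $C\norm{g_a}_2^2$ on the right.

For a real even window $\psi$, write $\mu_\psi(a,\xi)=|\widehat{\psi(\cdot-a)f}(\xi)|^2$. Integration in $a$ yields
$$
c\int\Phi(|x|)|f|^2\le\iint W\mu_\chi+CA'(f)+C\norm f_2^2 .
$$
Apply this also to $\widehat f$ and $\Omega$. By Plancherel's theorem, $|\widehat{\chi(\cdot-b)\widehat f}(\eta)|^2=\mu_{\widehat\chi}(-\eta,b)$. Adding the two estimates and using the antisymmetry of $W$, we obtain
\begin{equation}\label{sum}
cA(f)\le\iint W(\mu_\chi-\mu_{\widehat\chi})+CA'(f)+C\norm f_2^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: Change of window.}
Let $K_\psi$ be the Wigner distribution of $\psi$. For $\psi=\chi$ or $\widehat\chi$, it is an even Schwartz function of integral one. Moreover, $\mu_\psi$ is the convolution of $K_\psi$ with the Wigner distribution of $f$ \cite[\S1.8]{Folland}. Hence $\mu_\chi*K_{\widehat\chi}=\mu_{\widehat\chi}*K_\chi$, and
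$$
\iint W(\mu_\chi-\mu_{\widehat\chi})=\iint(W-W*K_{\widehat\chi})\mu_\chi-\iint(W-W*K_\chi)\mu_{\widehat\chi}.
$$
Put $M(z)=\Phi(|a|)+\Phi(|\xi|)$ for $z=(a,\xi)$. By \eqref{doubling}, the quotient $|W(z-h)-W(z)|/M(z)$ is at most $C(1+|h|)^{2p}$ for $|z|\ge2$. By \eqref{doubling} and the continuity of $\sigma$, it tends to zero as $|z|\to\infty$, uniformly in $N$ and in bounded $h$. So for every $\eta>0$,
$$
|W-W*K_\psi|\le\eta M+C_\eta .
$$
The marginals of $\mu_\psi$ are $|f|^2*|\psi|^2$ and $|\widehat f|^2*|\widehat\psi|^2$. Therefore $\iint M\mu_\psi\le C(A(f)+\norm f_2^2)$. Taking $\eta$ small, we deduce \eqref{apriori} from \eqref{sum}.

\smallskip\noindent\emph{Step 3: Uniqueness.}
Suppose that $f\in\cH^s$ vanishes on $\omega$ and $\widehat f$ vanishes on $\Omega$. Letting $N\to\infty$ in \eqref{apriori} shows that $f\in\cH^p$ for every $p$. So $f$ is a Schwartz function, and $f=0$ by Lemma~\ref{lem-schwartz}.

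\smallskip\noindent\emph{Step 4: Removal of the remainder.}
Take $p=s+1$. For fixed $N$ we have $1+\Phi(t)\asymp\jb t^{2s}$. By \eqref{apriori}, it suffices to find one integer $N$ such that
$$
\norm f_2^2\le N\bigl(A'(f)+\norm f_\omega^2+\norm{\widehat f}_\Omega^2\bigr)
$$
for all $f\in\cH^s$ and all $(\gamma,\kappa,R)$-thick pairs. Suppose that this fails for every $N$, with sets $\omega_N,\Omega_N$ and unit vectors $f_N$. Then $A(f_N)\le C$ by \eqref{apriori}. For $T\ge1$, the mass of $f_N$ and of $\widehat{f_N}$ outside $B(0,T)$ is thus at most $C/\min\{T,N\}^2$.

By the Kolmogorov--Riesz theorem, a subsequence converges in $L^2$ to a unit vector $f$. By Fatou's lemma, $f\in\cH^s$. We may also assume that $\one_{\omega_N}$ converges weak-$*$ in $L^\infty$ to a function $m$ with $0\le m\le1$. Then $\int m|f|^2=0$, and $\{m>0\}$ is $(\gamma,\kappa,R)$-thick. In the same way, $\widehat f$ vanishes on a $(\gamma,\kappa,R)$-thick set. This contradicts Step~3.
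\end{proof}

\section{Three separators and the positive estimates}

\subsection{Proof of Theorem~\ref{thm-char}}

Let $S$ have density at least $\gamma/2$ in all balls of radius $\kappa$, and put $k=j+n$. Integrate Lemma~\ref{lem-local} over the centres of these balls, and use $|\xi|^{2j}\le1+|\xi|^{2k}$. For $g\in H^k$, this gives
$$
\norm g_2^2\le C\norm g_S^2+C_d(1+\kappa)^{2n}\frac{(4\pi\kappa)^{2j}}{(j!)^2}\int(1+|\xi|^{2k})|\widehat g|^2 .
$$
Since $j!\ge(j/e)^j$, the coefficient of the integral is at most $1/3$ for some $j\le C_d'(1+\kappa)$. Then
$$
\norm g_2^2\le\int(|\xi|^{2k}-1)|\widehat g|^2+3C\norm g_S^2 .
$$
So the separator $w(t)=t^{2k}-1$ is coercive at $(\gamma/2,\kappa)$. Proposition~\ref{prop-transfer} proves the last assertion of the theorem. Two reciprocally thick sets are thick with common parameters, so (c) implies (b). Clearly (b) implies (a).

Assume (a). Fix $\psi\in C_c^\infty(B(0,1))$ with $\norm\psi_2=1$. For $|a|\ge\max\{2,\kappa\}$ and $r=\kappa/|a|$, let $f(x)=r^{-d/2}\psi((x-a)/r)$. On the support of $f$ we have $|a|/2\le\jb x\le2|a|$. Also $\norm{\jb\xi^s\widehat f}_2\le Cr^{-s}$. Dividing \eqref{U} by $|a|^s$ gives
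$$
1\le C\Bigl(\frac{|\omega\cap B(a,r)|}{|B(a,r)|}\Bigr)^{1/2}+C\kappa^{-s},
$$
with $C$ independent of $a$ and $\kappa$. Since $s>0$, a large $\kappa$ absorbs the last term. Hence $\omega$ is reciprocally thick, and by symmetry so is $\Omega$.\qed

\subsection{Proof of Theorem~\ref{thm-small}}

\begin{lemma}\label{lem-small}
Let $T>1$ and $b=\eps+4\pi\tau T$. If $T^{2s_0}(1-b)>b$, then \eqref{U} holds at $(\eps,\kappa)$ for all $s\ge s_0$.
\end{lemma}

\begin{proof}
Choose $\gamma_0<1-\eps$ and $b'$ with
$$
1-\gamma_0+4\pi\tau T<b',\qquad T^{2s_0}(1-b')>b' .
$$
Let $S$ have density at least $\gamma_0$ in all balls of radius $\kappa$. Let $\Pi$ be the Fourier projection onto $|\xi|\le T$, and suppose that $g=\Pi g$. We average over $y\in B(0,\kappa)$, denoting the average by $\mathbb E$. Since $\mathbb E|\xi\cdot y|^2=\kappa^2|\xi|^2/(d+2)\le\tau^2|\xi|^2$, we have
$$
\mathbb E\norm{g(\cdot+y)-g}_2^2\le(2\pi\tau T)^2\norm g_2^2,\qquad\mathbb E\norm{g(\cdot+y)}_S^2\ge\gamma_0\norm g_2^2 .
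$$
Minkowski's inequality gives $\norm g_S\ge(\sqrt{\gamma_0}-2\pi\tau T)\norm g_2$. Consequently,
$$
\norm{\one_{S^c}\Pi}_{2\to2}^2\le1-\gamma_0+4\pi\tau T<b' .
$$
Taking adjoints, we find that every $g\in L^2$ satisfies $\norm{\Pi g}_2^2\le b'\norm g_2^2+C\norm g_S^2$.

Take a separator of order $s_0$ with $|\sigma|\le1$ and $\sigma=1$ on $[T,\infty]$. Then $w\ge-1$ everywhere and $w\ge T^{2s_0}$ on $[T,\infty)$. Therefore
$$
\int w(|\xi|)|\widehat g|^2\ge T^{2s_0}\norm g_2^2-(1+T^{2s_0})\norm{\Pi g}_2^2\ge\bigl(T^{2s_0}(1-b')-b'\bigr)\norm g_2^2-C\norm g_S^2 .
$$
This is \eqref{H}, and Proposition~\ref{prop-transfer} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-small}]
For (i), use Lemma~\ref{lem-small} with $s_0=0$ and $T$ close to one. For the upper bound in (ii), take $T=1/(\tau\log(1/\tau))$. Then $b\to\eps$ and $\log T\sim\log(1/\tau)$, so the lemma gives the stated asymptotic bound. The lower bound in (ii) is Proposition~\ref{prop-obs-small}. That proposition also recovers the bound $\eps_c\le1/2$ of \cite{WW}, which together with (i) gives \eqref{high-d}.
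\end{proof}

\subsection{A quadrature formula and the proof of Theorem~\ref{thm-large}(i)}

Let $d=1$. For an integer $k\ge1$, put $L=k/4$ and $v_j=2-j/L$, and define
$$
w_+(t)=\prod_{j=1}^{k-1}(t^2-v_jt+1),\qquad w(t)=(t^2-1)w_+(t),\qquad Q(g)=\int_\R w|\widehat g|^2 .
$$
The polynomial $w_+$ is even and positive on $\R$, and $t^{2k}w(1/t)=-w(t)$. So $w$ is a separator of order $k$. The substitution in the next proof is of the kind introduced by Boole \cite{Boole}.

\begin{lemma}\label{lem-quad}
There is $c>0$ such that $Q(g)\ge c\norm g_{H^k}^2$ for all $g\in H_0^k(0,L)$.
\end{lemma}

\begin{proof}
First let $g\in C_c^\infty(0,L)$. Put
$$
G(t)=\widehat g(t)\overline{\widehat g(\bar t)},\qquad H(t)=t^2w_+(t)G(t),\qquad\Psi(t+1/t)=H(t)+H(1/t).
$$
Then $\Psi$ is entire, of exponential type at most $2\pi L$, and $O(v^{-2})$ on the real line. With $v=t+1/t$ we have $H(t)\d v=w(t)G(t)\d t$.

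As $v$ runs over $|v|>2$, one root $t$ traverses $|t|>1$ and the other traverses $(-1,1)$ backwards. As $v$ runs from $-2$ to $2$, the two roots travel from $-1$ to $1$ along the two unit semicircles. By Cauchy's theorem,
$$
\int_\R\Psi=\int_{|t|>1}wG-\int_{-1}^1wG+2\int_{-1}^1wG=Q(g).
$$
Poisson summation now gives
$$
Q(g)=\frac1L\sum_{j\in\Z}\Psi(v_j).
$$
For $0<j<k$, both roots are zeros of $w_+$, so the term vanishes. For all other $j$, both roots are real, and $H\ge0$ on $\R$. Let $t_j\in(0,1)$ be the small root for $j<0$. Then
$$
Q(g)\ge\frac1L\sum_{j<0}t_j^2w_+(t_j)|\widehat g(t_j)|^2 .
$$
By Fatou's lemma, this extends to $H_0^k(0,L)$. The points $t_j$ accumulate at zero and $\widehat g$ is entire, so $Q(g)>0$ for $g\ne0$. Finally, $Q$ differs from $(2\pi)^{-2k}\norm g_{H^k}^2$ by a compact form on $H_0^k(0,L)$. Strict positivity therefore implies coercivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}\textup{(i)}]
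Let $k=\lfloor8\eps\kappa\rfloor+1$, so that $L>2\eps\kappa$. Choose $\gamma_0\in(0,1-\eps)$ and $L'$ with $2\kappa(1-\gamma_0)<L'<L$. We show that $w$ is coercive at $(\gamma_0,\kappa)$. Proposition~\ref{prop-transfer} then completes the proof.

Let $S$ have density at least $\gamma_0$ in all intervals of length $2\kappa$. Every interval of length $L'$ meets $S$ in measure at least some $\beta>0$, independent of $S$. Put $b=L-L'$ and let $0<h\le\min\{1,b,\beta/2\}$. By averaging, every interval of length $L'$ contains a point $x$ with $|S\cap[x,x+h]|\ge\beta h/(2L)$. So we can choose such points $x_m$, $m\in\Z$, with
$$
b\le x_{m+1}-x_m\le L .
$$
Write $J_m=[x_m,x_m+h]$, and let $g\in H^k$.

As in Lemma~\ref{lem-local}, interpolate $g$ by a polynomial $P$ of degree less than $k$ at $k$ separated points of $S\cap J_m$. We take points where $|g|^2$ is at most twice its mean over $S\cap J_m$. By Rolle's theorem, the real and imaginary parts of $(g-P)^{(i)}$ each have a zero in $J_m$ for $i<k$. Hence
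$$
|g^{(i)}(x_m)|\le C_h\norm g_{S\cap J_m}+2h^{1/2}\norm{g^{(k)}}_{J_m},\qquad0\le i<k .
$$
Fix $\zeta\in C_c^\infty(-b/2,b/2)$ equal to one near zero. Let $T_m$ be the Taylor polynomial of $g$ at $x_m$ of degree $k-1$, and put $g_2=\sum_m\zeta(\cdot-x_m)T_m$. Then
$$
\norm{g_2}_{H^k}^2\le Ch\norm g_{H^k}^2+C_h\norm g_S^2,
$$
where $C$ does not depend on $h$.

The function $g_1=g-g_2$ belongs to $H_0^k(x_m,x_{m+1})$ on every gap. The form $Q$ is a linear combination of the integrals $\int|g^{(i)}|^2$, so it is additive over the gaps. Lemma~\ref{lem-quad} gives $Q(g_1)\ge c\norm{g_1}_{H^k}^2$. Since $Q$ is bounded on $H^k$,
$$
Q(g)\ge\frac c4\norm g_{H^k}^2-C\norm{g_2}_{H^k}^2 .
$$
For small $h$, this proves \eqref{H}.
\end{proof}

\end{document}
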